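# A graded reciprocity law for the symplectic group, and fusion products of two irreducible modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Howe, Lávička, Lee and Souček proved that the branching multiplicities from $\mathrm{Sp}_{2n}$ to $\prod_i\mathrm{Sp}_{2n_i}$ are tensor product multiplicities for $\mathrm{Sp}_{2m}$. We lift this equality to an isomorphism of filtered modules for the current algebra $\mathfrak{sp}_{2m}[t]$, for all block sizes and highest weights. It matches a degree filtration on the branching side with the Feigin–Loktev fusion filtration. For two factors we give a positive formula for the graded multiplicities, and we determine exactly when one fusion product surjects onto another with the same highest weight. This proves the Chari–Fourier–Sagaki conjecture for pairs of weights in type $C$, in every rank and under a weaker hypothesis than conjectured.

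## 1. Introduction

We work over $\mathbb C$. Let $V=V_1\perp\dots\perp V_k$ be a symplectic space with $\dim V_i=2n_i>0$ and $n=\sum n_i$. Put $G=\mathrm{Sp}(V)$ and $H=\prod\mathrm{Sp}(V_i)$. Let $W$ be a symplectic space of dimension $2m$, and put $\mathfrak g=\mathfrak{sp}(W)$. We write $\tau^E$ for the irreducible modules of $G$ and of the $\mathrm{Sp}(V_i)$, and $L(\lambda)$ for those of $\mathfrak g$.

Let $\mathcal R_{n,m}$ be the set of partitions $E=(E_1,\dots,E_n)$ with $m\ge E_1\ge\dots\ge E_n\ge0$. With $\omega_i=(1^i)$ and $\omega_0=0$, set
$$\iota E=\sum_{a=1}^n\omega_{m-E_a}.$$
Fix $D_i\in\mathcal R_{n_i,m}$ and put $\tau^D=\boxtimes_i\tau^{D_i}$. Let $\nu\in\mathcal R_{n,m}$ consist of all the parts of all the $D_i$. Then $\iota\nu=\sum_i\iota D_i$.

### 1.1. Previous results

The main theorem of [HLLS] states that, for $E\in\mathcal R_{n,m}$,
$$[\tau^E|_H:\tau^D]=[L(\iota D_1)\otimes\dots\otimes L(\iota D_k):L(\iota E)].\tag{1}$$
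Gerber, Guilhot and Lecouvey [GGL] extended (1) to subgroups that also have general linear blocks.

The graded identities I know of compare Lusztig $q$-analogues with energy sums on crystals. They concern either the stable limit (Lecouvey–Okado–Shimozono [LOS]) or weight multiplicities, that is, blocks of rank one (Choi–Kim–Lee [CKL], Gerber–Ion–Lecouvey–Lenart [GILL]). Graded decompositions of fusion products are known for Kirillov–Reshetikhin modules [Na], and for two arbitrary irreducible modules in rank two (Barth–Kus [BaK]).

Chari, Fourier and Sagaki [CFS] conjectured the following for every simple Lie algebra. Suppose that $\lambda+\mu=\lambda'+\mu'$ and that
$$\min(\langle\lambda,\alpha^\vee\rangle,\langle\mu,\alpha^\vee\rangle)\le\min(\langle\lambda',\alpha^\vee\rangle,\langle\mu',\alpha^\vee\rangle)\quad\text{for all roots }\alpha>0.\tag{2}$$
Then $L(\lambda)\otimes L(\mu)$ embeds in $L(\lambda')\otimes L(\mu')$. In type $A$ this is the Lam–Postnikov–Pylyavskyy conjecture, proved combinatorially by Speyer in 2026 [Sp]; see also [LN]. It is known in rank two [BaK]. To my knowledge it was open for $\mathfrak{sp}_{2m}$ with $m\ge3$; see [BJ, §1.3] for a recent account.

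### 1.2. The two gradings

Fix distinct numbers $z_1,\dots,z_k$.

*Tensor products.* Let $xt^j\in\mathfrak g[t]$ act on $\bigotimes L(\lambda^i)$ by $\sum_i z_i^jx^{(i)}$. Let $v$ be the product of the highest weight vectors. The subspaces $F_d=U(\mathfrak g[t])_{\le d}\,v$, where degree means degree in $t$, form the fusion filtration. The associated graded $\mathfrak g[t]$-module is the *fusion product* $L(\lambda^1)*\dots*L(\lambda^k)$ of [FL].

*Branching.* Let $\mathfrak p\subset\mathrm{End}\,V$ be the space of self-adjoint operators, and let $Z=\bigoplus z_i\,\mathrm{id}_{V_i}\in\mathfrak p$. The orbit $G\cdot Z\cong G/H$ is closed. Let
$$I=\mathrm{Ind}_H^G\tau^D=\{f:G\to\tau^D\text{ regular}\mid f(gh)=h^{-1}f(g)\}.$$
Then $[I:\tau^E]$ is the left side of (1). In particular $\tau^\nu$ occurs exactly once in $I$. The ring $\mathbb C[\mathfrak p]$ acts by $(pf)(g)=p(gZg^{-1})f(g)$. Put
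$$I_{\le d}=\mathbb C[\mathfrak p]_{\le d}\cdot\tau^\nu.$$
This filtration is exhaustive, because $G$-stable $\mathbb C[G/H]$-submodules of $I$ correspond to $H$-submodules of $\tau^D$.

We write $[\ :\ ]_q$ for graded multiplicities. For $k=2$ neither filtration depends on the $z_i$, by an affine change of variable.

### 1.3. New results

**Theorem A (graded reciprocity).** There is an exact functor $\Phi$ from $G$-equivariant $\mathbb C[\mathfrak p]$-modules to $\mathfrak g[t]$-modules, depending only on $n$ and $m$, with the following property. For all $k$, $n_i$, $D_i$ and $z_i$ there is an isomorphism $\Phi(I)\cong\bigotimes L(\iota D_i)$ identifying the two filtrations. Consequently
$$\Phi(\mathrm{gr}\,I)\cong L(\iota D_1)*\dots*L(\iota D_k),$$
and for every $E\in\mathcal R_{n,m}$,
$$[\mathrm{gr}\,I:\tau^E]_q=[L(\iota D_1)*\dots*L(\iota D_k):L(\iota E)]_q.\tag{3}$$

At $q=1$ this is (1). Remark 2.2 gives the corresponding refinement of [GGL].

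Now let $k=2$ and $r=\min(n_1,n_2)$. Let $\Lambda\subset\mathbb Z^n$ be the monoid of partitions $(a_1,a_1,\dots,a_r,a_r,0,\dots,0)$. Choose a word $w\in\{1,2\}^n$ such that the parts $\nu_a$ with $w_a=i$ form $D_i$.

A *matching* $\sigma$ is a set of disjoint pairs $(a,b)$ with $1\le a<b\le n$, called arcs. It is *$w$-coloured* if $w_a\ne w_b$ for each arc. Use the ordered alphabet $1<\dots<n<\bar n<\dots<\bar1$. For subsets of equal size, write $K\le K'$ if their increasing lists compare entrywise. For $\xi\in\mathbb Z^n$ and $c\ge1$, put
$$K(\sigma)=\bigcup_{(a,b)\in\sigma}\{a,\bar b\},\qquad K_c(\xi)=\{a:\xi_a\ge c\}\cup\{\bar a:\xi_a\le-c\}.$$
Call $\xi$ *admissible* if for each $c\ge1$ there is a $w$-coloured $\sigma$ with $K_c(\xi)\le K(\sigma)$.

We use Lakshmibai–Seshadri (LS) paths [Li]. A path $\pi$ is *$\nu$-dominant* if $\nu+\pi(t)$ is dominant for all $t\in[0,1]$.

**Theorem B (positive formula).** For $k=2$, both sides of (3) equal $\sum_{\kappa\in\Lambda}m_\kappa\,q^{|\kappa|/2}$. Here $m_\kappa$ is the number of $\nu$-dominant LS paths $\pi$ of type $C_n$ and shape $\kappa$ that have admissible initial direction and satisfy $\nu+\pi(1)=E$.

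No stable range is assumed. Every pair of dominant weights of $\mathfrak g$ has the form $(\iota D_1,\iota D_2)$, so this gives the graded character of every $L(\lambda)*L(\mu)$. The case $n_1=1$ is a graded skew Pieri rule.

For example, take $m=4$, $D_1=(2)$, $D_2=(3,1)$ and $E=(4,3,1)$. Then $\nu=(3,2,1)$ and $w=212$. Two paths contribute. One is the straight path to $\epsilon_1+\epsilon_2$. The other has shape $(2,2,0)$ and steps $\epsilon_2-\epsilon_3$, $\epsilon_1+\epsilon_3$. Hence
$$[L(\omega_2)*L(\omega_1+\omega_3):L(\omega_1+\omega_3)]_q=q+q^2.$$

**Theorem C (surjections).** Let $\lambda+\mu=\lambda'+\mu'$, where all four are dominant weights of $\mathfrak{sp}_{2m}$, with $(m+1)$-st parts taken to be $0$. There is a surjection of graded $\mathfrak g[t]$-modules
$$L(\lambda')*L(\mu')\to L(\lambda)*L(\mu)$$
if and only if
$$\min(\lambda_i-\lambda_j,\mu_i-\mu_j)\le\min(\lambda'_i-\lambda'_j,\mu'_i-\mu'_j)\quad\text{for }1\le i<j\le m+1.\tag{4}$$

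Condition (4) is (2) for the roots $\epsilon_i-\epsilon_j$ and $2\epsilon_i$ only. It is strictly weaker than (2), as shown by $\lambda=(2,0)$, $\mu=(1,1)$, $\lambda'=(2,1)$, $\mu'=(1,0)$.

**Corollary D.** For $\mathfrak{sp}_{2m}$ and for $\mathfrak{sl}_m$, the conditions $\lambda+\mu=\lambda'+\mu'$ and (2) give a surjection $L(\lambda')*L(\mu')\to L(\lambda)*L(\mu)$. In particular, the conjecture of [CFS] stated above holds in type $C$, and Speyer's inequality holds in each degree of the fusion grading.

For $k\ge3$ we do not claim that (3) is independent of the $z_i$. That belongs to the Feigin–Loktev conjecture, which is open in general (see [KM]).

The functor $\Phi$ is a version of Howe's skew duality with a matrix parameter, in the spirit of Schur–Weyl duality for current algebras [KM]. Theorems B and C are proved on the branching side. The proofs use Popov's contraction [Po], Brion's normality theorem [Br], and a symplectic version of Melnikov's description of Borel orbits of square-zero matrices [Me]. Coloured noncrossing matchings also appear in the Schur positivity argument of [LPP].

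## 2. Proof of Theorem A

The space $V\otimes W$ is orthogonal. Let $\mathrm{Cl}$ be its Clifford algebra and $\mathbb S=\bigwedge(V\otimes\mathbb C^m)$ its spinor module, so that $\mathrm{Cl}=\mathrm{End}\,\mathbb S$. Let $\gamma:\mathfrak{so}(V\otimes W)\to\mathrm{Cl}$ be the spin representation. Skew duality [Ho, Theorem 3.8.9.3] states that, as a $G\times\mathfrak g$-module,
$$\mathbb S=\bigoplus_{E\in\mathcal R_{n,m}}\tau^E\otimes L(\iota E).\tag{5}$$

For a rational $G$-module $\mathcal N$ put $\Phi(\mathcal N)=(\mathcal N\otimes\mathbb S)^G$. This functor is exact. Since $\tau^E$ is self-dual, $\Phi(\tau^E)$ is $L(\iota E)$ if $E_1\le m$, and is zero otherwise.

Let $\mathcal E=(\mathbb C[\mathfrak p]\otimes\mathrm{Cl})^G$ be the algebra of equivariant polynomial maps $\mathfrak p\to\mathrm{Cl}$, graded by polynomial degree. For $X\in\mathfrak p$ and $x\in\mathfrak g$, the operator $X^j\otimes x$ lies in $\mathfrak{so}(V\otimes W)$. Hence
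$$\psi(xt^j)(X)=\gamma(X^j\otimes x)$$
defines a graded Lie algebra homomorphism $\psi:\mathfrak g[t]\to\mathcal E$. If $\mathcal N$ is an equivariant $\mathbb C[\mathfrak p]$-module, then $\mathcal E$ acts on $\Phi(\mathcal N)$, and so does $\mathfrak g[t]$.

**Lemma 2.1.** The algebra $\mathcal E$ is generated by the elements $\psi(xt^j)$ and $\mathrm{tr}\,X^j$.

*Proof.* Filter $\mathcal E$ by Clifford degree. Since $G$ is reductive, the associated graded algebra is $(\mathbb C[\mathfrak p]\otimes\bigwedge(V\otimes W))^G$. By the first fundamental theorem for $\mathrm{Sp}(V)$, it is spanned by complete contractions of the $V$-indices.

Each copy of $X$ has two such indices, and each copy of $V\otimes W$ has one. So a contraction is a product of cycles and chains. A cycle gives $\pm\mathrm{tr}\,X^j$. A chain gives
$$\pm\sum_i(X^je_i\otimes y)\wedge(e^i\otimes y'),$$
where $(e_i)$ and $(e^i)$ are dual bases of $V$ and $y,y'\in W$. The tensor $\sum X^je_i\otimes e^i$ is skew, because $X^j$ is self-adjoint. Thus the chain lies in $\bigwedge^2V\otimes S^2W$, and it is the symbol of $\psi(xt^j)$ with $x$ proportional to $yy'\in S^2W=\mathfrak g$. Induction on Clifford degree finishes the proof. ∎

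Write $\mathbb S=\bigotimes\mathbb S_i$, where $\mathbb S_i$ is the spinor module of $V_i\otimes W$. Evaluation at $1\in G$, followed by (5) for each $V_i$, gives
$$\Phi(I)\cong(\tau^D\otimes\mathbb S)^H=\bigotimes_i(\tau^{D_i}\otimes\mathbb S_i)^{\mathrm{Sp}(V_i)}=\bigotimes_iL(\iota D_i).$$
Under this isomorphism $a\in\mathcal E$ acts by $a(Z)$. So $xt^j$ acts by $\gamma(Z^j\otimes x)=\sum z_i^jx^{(i)}$, and the traces act by scalars. Lemma 2.1 therefore gives $\mathcal E_{\le d}\,v=F_d$.

It remains to prove $\Phi(I_{\le d})=\mathcal E_{\le d}\,v$. The submodule $\Phi(\tau^\nu)\cong L(\iota\nu)$ is the Cartan component, so it contains $v$. We may thus regard $v$ as a $G$-embedding $(\tau^\nu)^*\to\mathbb S$. By exactness, $\Phi(I_{\le d})$ is the image of
$$\Phi(\mathbb C[\mathfrak p]_{\le d}\otimes\tau^\nu)=\mathrm{Hom}_G\big((\tau^\nu)^*,\mathbb C[\mathfrak p]_{\le d}\otimes\mathbb S\big).$$
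By complete reducibility, every element of this space extends along $v$ to an element of
$$\mathrm{Hom}_G(\mathbb S,\mathbb C[\mathfrak p]_{\le d}\otimes\mathbb S)=\mathcal E_{\le d}.$$
Hence $\Phi(I_{\le d})=\mathcal E_{\le d}\,v=F_d$. The remaining assertions follow from exactness. ∎

**Remark 2.2 (general linear blocks).** For some indices $i$, choose a Lagrangian splitting $V_i=U_i\oplus U_i^*$. For these $i$, replace $\mathrm{Sp}(V_i)$ by $\mathrm{GL}(U_i)$, and replace $\tau^{D_i}$ and $L(\iota D_i)$ by the Schur modules $S_{D_i}U_i$ and $S_{\iota D_i}W$. Let $Z$ act on $U_i^*$ by a new eigenvalue $z_i'$, distinct from all others. Put $z_i'=z_i$ for the remaining $i$. Replace $\mathfrak p$ by $\mathrm{End}\,V$, and $\mathfrak g[t]$ by
$$\{x\in\mathfrak{gl}(W)[t,t']:x(t',t)=-x(t,t')^*\},$$
graded by total degree and acting on the $i$-th factor by evaluation at $(z_i,z'_i)$.

Then (3) still holds, with two changes to the proof. First, the generators in Lemma 2.1 become $\mathrm{tr}\,p$ and $\gamma(p\otimes x-p^*\otimes x^*)$, for words $p$ in $X,X^*$ and $x\in\mathfrak{gl}(W)$. Second, skew $(\mathrm{GL},\mathrm{GL})$-duality for $\mathbb S_i\cong\bigwedge(U_i\otimes W)\otimes(\det U_i)^{-m}$ gives $(S_{D_i}U_i\otimes\mathbb S_i)^{\mathrm{GL}(U_i)}=S_{\iota D_i}W$. At $X=Z$ the generators give the stated evaluation action up to additive scalars, which do not change the filtration.

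## 3. Notation and cited results

From now on $k=2$. Choose a basis $e_1,\dots,e_n,e_{\bar n},\dots,e_{\bar1}$ of $V$ that is symplectic, with $(e_a,e_{\bar a})=1$, and has $e_a,e_{\bar a}\in V_{w_a}$. Let $T\subset B\subset G$ be the diagonal and upper triangular subgroups, and let $\mathcal W$ be the Weyl group. Then $T$ fixes $Z$, and $\tau^D$ has highest weight $\nu$ for the Borel subgroup $B\cap H$ of $H$.

Put $\mathcal L_\kappa=G\times^B\mathbb C_{-\kappa}$. Let $\Sigma_u=\overline{BuB/B}$, and let $\partial\Sigma_u$ be the complement of its open cell. A *Schubert union* is a reduced closed $B$-stable subset $S\subset G/B$. Write $\tilde S=G\times^BS\subset G/B\times G/B$.

We use four known results.

**(F1)** (Cartan–Helgason; see [GW, §12.3].) The group $B$ has finitely many orbits on $G/H$, and $\mathbb C[G/H]\cong\bigoplus_{\kappa\in\Lambda}\tau^\kappa$.

**(F2)** ([Ra], [BK, Ch. 3].) Schubert varieties are normal with rational singularities. The canonical sheaf of $\Sigma_u$ is $B$-equivariantly $\mathcal O(-\partial\Sigma_u)\otimes\mathcal L_{-\rho}\otimes\mathbb C_{-\rho}$. Scheme-theoretic intersections of Schubert unions are reduced. For dominant $\kappa$, restriction $H^0(G/B,\mathcal L_\kappa)\to H^0(S,\mathcal L_\kappa)$ to a Schubert union is onto.

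**(F3)** For dominant $\nu$ and $\kappa$, the module $H^0(\tilde\Sigma_u,\mathcal L_\nu\boxtimes\mathcal L_\kappa)$ is dual to a Kostant–Kumar module [Ku]. It is isomorphic to $\bigoplus_\pi\tau^{\nu+\pi(1)}$, over the $\nu$-dominant LS paths of shape $\kappa$ with initial direction $u'\kappa$ for some $u'\le u$. This rule is due to Joseph and to Lakshmibai–Littelmann–Magyar; see [KRV, Theorem 6.1].

**(F4)** (Brion [Br, Theorem 2].) Let $\mathcal Y$ be a closed irreducible $B$-stable subvariety of a $G$-variety, of codimension $c$ in $G\mathcal Y$. Call $\mathcal Y$ *multiplicity-free* if, whenever $P_1,\dots,P_c$ are minimal parabolic subgroups with $P_1\cdots P_c\mathcal Y=G\mathcal Y$, all the maps
$$P_i\times^BP_{i+1}\cdots P_c\mathcal Y\to P_i\cdots P_c\mathcal Y$$
are birational. If $\mathcal Y$ is multiplicity-free and contains no $G$-orbit, and $G\mathcal Y$ is normal, then $\mathcal Y$ is normal.

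We also need the following standard consequence of (F2) and (F3).

**Lemma 3.1.** Let $S$ be a Schubert union, and let $\mathcal L=\mathcal L_\nu\boxtimes\mathcal L_\kappa$ with $\nu,\kappa$ dominant. Then $H^1(G/B\times G/B,\mathcal I_{\tilde S}\otimes\mathcal L)=0$. Moreover $H^0(\tilde S,\mathcal L)\cong\bigoplus_\pi\tau^{\nu+\pi(1)}$, over the $\nu$-dominant LS paths of shape $\kappa$ with initial direction $u\kappa$ for some $uB\in S$.

*Proof.* By (F2),
$$\mathcal O_{\tilde\Sigma_u}(-\partial\tilde\Sigma_u)\otimes\mathcal L=\omega_{\tilde\Sigma_u}\otimes(\mathcal L_{\nu+\rho}\boxtimes\mathcal L_{\kappa+\rho}).$$
This sheaf has no higher cohomology, by Kodaira vanishing for rational singularities. Since intersections are reduced, adding one Schubert cell at a time filters both $\mathcal I_{\tilde S}\otimes\mathcal L$ and $\mathcal O_{\tilde S}\otimes\mathcal L$ by such sheaves. This proves the vanishing.

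It also shows that the character of $H^0(\tilde S,\mathcal L)$ is $\sum_{uB\in S}\chi_u$, with $\chi_u$ independent of $S$. The path sum has the same form $\sum_{uB\in S}\chi'_u$: assign each path to the shortest $u$ for which $u\kappa$ is its initial direction. By (F3) the two sums agree for every $S=\Sigma_u$. Hence $\chi_u=\chi_u'$ for all $u$. ∎

## 4. Degenerating a closed Borel orbit

Let $Y=Y_w=B\cdot Z$. It is an orbit of the unipotent radical of $B$, so it is closed in $\mathfrak p$. Its dimension is $n^2-n_1^2-n_2^2=2n_1n_2$. Put
$$A=\mathbb C[G\cdot Z]=\bigoplus_{\kappa\in\Lambda}A_\kappa,\qquad M=\mathbb C[Y]=A/J,$$
where $A_\kappa\cong\tau^\kappa$. Let $A_{\le d}$ and $M_{\le d}$ be the images of $\mathbb C[\mathfrak p]_{\le d}$.

### 4.1. Pfaffians and filtrations

Identify $\bigwedge^2V$ with $\mathfrak p$ by letting $x\wedge y$ act as $u\mapsto(u,y)x-(u,x)y$. Then $Z=\sum z_{w_a}e_a\wedge e_{\bar a}$. For a matching $\sigma$ put
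$$X_\sigma=\sum_{(a,b)\in\sigma}e_a\wedge e_{\bar b}.$$
For each arc, $X_\sigma$ sends $e_b\mapsto e_a$ and $e_{\bar a}\mapsto e_{\bar b}$. It kills the other basis vectors.

The root subgroup of $\epsilon_a-\epsilon_b$ adds to $Z$ arbitrary multiples of $(z_{w_b}-z_{w_a})\,e_a\wedge e_{\bar b}$. Hence
$$Z+\mathbb CX_\sigma\subset Y\quad\text{if $\sigma$ is $w$-coloured.}\tag{6}$$

Let $K$ be a set of $2j$ letters containing no pair $\{a,\bar a\}$. Let $p_K(X)$ be the coefficient of $e_K=\bigwedge_{i\in K}e_i$ in $X^{\wedge j}$. These Pfaffians are the extremal weight vectors of a copy of $\tau^{\varpi_{2j}}$ in $\mathbb C[\mathfrak p]_j$, where $\varpi_{2j}=(1^{2j})$. For $j\le r$ they are nonzero in $A$, since $p_{K(\sigma)}(Z+X_\sigma)\ne0$ for a $w$-coloured $\sigma$ with $j$ arcs.

For $\kappa\in\Lambda$ and $\xi\in\mathcal W\kappa$, the product
$$f_\xi=\prod_{c\ge1}p_{K_c(\xi)}$$
is, up to sign, a Weyl translate of a product of highest weight vectors. So it is an extremal vector of $A_\kappa$, of weight $-\xi$ and degree $|\kappa|/2$. On the other hand, all weights of $\mathbb C[\mathfrak p]_{\le d}$ have $\ell^1$-norm at most $2d$. Therefore
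$$A_{\le d}=\bigoplus_{|\kappa|\le2d}A_\kappa.\tag{7}$$

Order $\Lambda$ first by $|\kappa|$ and then lexicographically, and call this order $\prec$. It refines the dominance order. The resulting filtration of $A$ has associated graded ring $\bar A=\bigoplus A_\kappa$, with the Cartan product. This ring is a domain generated by the $A_{\varpi_{2j}}$. For $\kappa\ne0$, its subring $\bigoplus_NA_{N\kappa}$ is the homogeneous coordinate ring $\bigoplus_NH^0(G/B,\mathcal L_{N\kappa})$ of a flag variety.

Let $\mathfrak a\subset\bar A$ be a $B$-stable radical ideal. Since $\bar A$ is a multiplicity-free $G$-module, $B$ has finitely many orbits on $\mathrm{Spec}\,\bar A$. The torus defining the $\Lambda$-grading is connected and commutes with $B$, so it preserves each orbit. Thus $\mathfrak a$ is $\Lambda$-graded. For $\kappa\neq0$, let $S\subset G/B$ be the common zero set of the $\mathfrak a_{N\kappa}$, $N\ge1$. This is a Schubert union. The Nullstellensatz and (F2) give, for $N\ge1$,
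$$\mathfrak a_{N\kappa}=H^0(G/B,\mathcal I_S\otimes\mathcal L_{N\kappa}),\qquad(\bar A/\mathfrak a)_{N\kappa}=H^0(S,\mathcal L_{N\kappa}).\tag{8}$$

### 4.2. Reducedness

**Lemma 4.1.** Every closed irreducible $B$-stable subvariety of $G/H$ is multiplicity-free.

*Proof.* We first show that $B'\cap H$ is connected for every Borel subgroup $B'$ of $G$. We have $H=G^\theta$, where $\theta$ is conjugation by $\varsigma=\mathrm{id}_{V_1}\oplus-\mathrm{id}_{V_2}$. The group $B'$ contains a $\theta$-stable maximal torus $T'$ [Spr]. Write $B'\cap\theta B'=T'\ltimes U'$ with $U'$ unipotent. Then $B'\cap H=T'^\theta\ltimes U'^\theta$, and $U'^\theta$ is connected.

The involution $\varsigma$ permutes the weight lines of $T'$ in $V$. It cannot exchange two lines of opposite weight, because an antidiagonal matrix in $\mathrm{SL}_2$ has square $-1$. So $T'^\theta$ is defined by equations $t_a=t_b^{\pm1}$ for disjoint pairs $\{a,b\}$, and is connected.

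Now let $Y'=\overline{By}\subset G/H$, and let $P$ be a minimal parabolic subgroup with $PY'\ne Y'$. The map $P\times^BY'\to PY'$ has finite degree $[P_y:B_y]$. This is the size of the $P_y$-orbit of the base point of $P/B\cong\mathbb P^1$. By (F1), $P_y$ has finitely many orbits on $\mathbb P^1$.

If the degree exceeded $1$, the image of $P_y$ in $\mathrm{PGL}_2$ would therefore be the normalizer of a maximal torus. The stabilizer $G_y\cap pBp^{-1}$ of a general point $pB$ would then map onto $\mathbb Z/2$. This contradicts the connectedness just proved. ∎

**Proposition 4.2.** Let $\ell:\mathbb Z^n\to\mathbb Z$ be linear and positive on the positive roots. Put $A^c=\bigoplus_{\ell(\kappa)\le c}A_\kappa$, and let $M^c$ be its image in $M$. Then the ring $\bar M=\bigoplus_cM^c/M^{c-1}$ is reduced.

*Proof.* Form the Rees algebras $R=\bigoplus A^cs^c$ and $Q=\bigoplus M^cs^c$. Then $R/sR=\bar A$ and $Q/sQ=\bar M$. The algebra $R$ is generated by $s$ and the spaces $A_{\varpi_{2j}}s^{\ell(\varpi_{2j})}$. We write $o$ for the vertex of each cone below. The vertex is a $G$-orbit, so (F4) can be applied only after removing it.

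*Step 1: $\mathrm{Spec}\,Q$ is normal and $\mathrm{Spec}\,\bar M$ is reduced away from $o$.* For $N\ge1$ let
$$\mathcal X_N=\mathrm{Spec}\,R[s^{1/N}],\qquad\mathcal Y_N=\mathrm{Spec}\,Q[s^{1/N}].$$
The open set $s\ne0$ of $\mathcal X_N$ is $G/H\times\mathbb C^*$, and the divisor $s^{1/N}=0$ is the reduced scheme $\mathrm{Spec}\,\bar A$. Hence $\mathcal X_N$ is normal. The subvariety $\mathcal Y_N$ is the closure of $Y\times\mathbb C^*$, so it is multiplicity-free by Lemma 4.1. The set $G\mathcal Y_N$ is closed and dense, so it equals $\mathcal X_N$.

The highest weight vector of $A_{\varpi_{2j}}$ vanishes at the $T$-fixed point $Z$, hence on $Y$. So all of $A_{\varpi_{2j}}s^{\ell(\varpi_{2j})}$ vanishes on any $G$-orbit contained in $\mathcal Y_N$. So does $s$, because $Y\ne G/H$. Thus $o$ is the only $G$-orbit in $\mathcal Y_N$. By (F4), applied in $\mathcal X_N\setminus o$, the variety $\mathcal Y_N\setminus o$ is normal.

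Let $\mathcal O$ be a local ring of $\mathcal Y_1\setminus o$, and suppose $x\in\mathcal O$ has $x^N\in s\mathcal O$. Then $x/s^{1/N}$ is integral over the normal ring $\mathcal O[s^{1/N}]$. Hence $x\in s^{1/N}\mathcal O[s^{1/N}]\cap\mathcal O=s\mathcal O$. This proves Step 1.

*Step 2: functions of positive degree extend over $o$.* Let $C=\bar M_{\rm red}$, and let $\hat C$ be the ring of regular functions on $\mathrm{Spec}\,C\setminus o$. The ring $C$ is the quotient of $\bar A$ by a $B$-stable radical ideal. So $C\subset\hat C$ are reduced rings graded by the lattice $\mathbb Z\Lambda$. They agree in large $\ell$-degree, since $\hat C/C=H^1_o(C)$ is Artinian. We claim that they agree in every positive degree.

Let $0\ne x\in\hat C$ have multidegree $\kappa$, with $\ell(\kappa)>0$. Then $0\ne x^N\in C_{N\kappa}$ for all large $N$. Hence $\kappa\in\Lambda$. By (8), $x^N\in H^0(S,\mathcal L_{N\kappa})$ for a Schubert union $S$ independent of $N$.

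On each component of $S$, either all these sections vanish, or $x^{N+1}/x^N$ is a regular section of $\mathcal L_\kappa$ by normality. In the first case take the zero section. The resulting sections agree pointwise on intersections. Intersections are reduced, so the sections glue to some $x'\in H^0(S,\mathcal L_\kappa)=C_\kappa$. Now $x'^N=x^N$ for all large $N$. Since $\hat C$ is reduced, $x=x'$.

*Step 3.* Let $\tilde Q$ be the normalization of $Q$. It is nonnegatively graded, with $\tilde Q_0=\mathbb C$. Since $\dim Q\ge2$, Step 1 shows that $\tilde Q$ is the ring of functions on $\mathcal Y_1\setminus o$, and that restriction to $s=0$ embeds $\tilde Q/s\tilde Q$ in $\hat C$. By Step 2, $\tilde Q_c=Q_c+s\tilde Q_{c-1}$ for $c>0$. By induction $\tilde Q=Q$. Hence $\bar M$ embeds in the reduced ring $\hat C$. ∎

Apply the proposition with
$$\ell(\kappa)=\beta^n|\kappa|+\sum_a\beta^{n-a}\kappa_a,$$
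where $\beta\ge2$ is an integer. If $\kappa\in\Lambda$ and $|\kappa|<\beta$, then $A^{\ell(\kappa)}=A_{\preceq\kappa}$ and $A^{\ell(\kappa)-1}=A_{\prec\kappa}$. Taking $\beta>N|\kappa|$, we obtain for the images of these spaces in $M$:
$$f\in M_{\preceq\kappa}\setminus M_{\prec\kappa}\ \Longrightarrow\ f^N\notin M_{\prec N\kappa}.$$
This has two consequences.

* Let $J_\kappa\subset A_\kappa$ be the projection of $J\cap A_{\preceq\kappa}$. Then $\bigoplus J_\kappa$ is a $B$-stable radical ideal of $\bar A$. By (8), $J_\kappa=H^0(\mathcal I_{S_\kappa}\otimes\mathcal L_\kappa)$, where $S_\kappa$ is the common zero set of the $J_{N\kappa}$. For $\kappa=0$ we have $J_0=0$ and put $S_0=G/B$.
* By (7), the ring $\mathrm{gr}\,M=\bigoplus M_{\le d}/M_{\le d-1}$ is reduced. So $\mathrm{gr}\,M=\mathbb C[Y^0_w]$, where $Y^0_w\subset\mathfrak p$ is the common zero set of the top-degree forms of the polynomials vanishing on $Y$.

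### 4.3. The graded induced module

For a $B$-module $\mathcal N$ put $\Gamma(\mathcal N)=\mathrm{Ind}_B^G(\mathcal N\otimes\mathbb C_{-\nu})$. This functor is left exact. If $\mathcal N$ is a $G$-module, then $\Gamma(\mathcal N)=\mathcal N\otimes\tau^\nu$. The functor takes $B$-equivariant $\mathbb C[\mathfrak p]$-modules to $G$-equivariant ones.

**Proposition 4.3.** As a graded equivariant $\mathbb C[\mathfrak p]$-module, $\mathrm{gr}\,I\cong\Gamma(\mathbb C[Y^0_w])$. The restriction map $\Gamma(\mathbb C[\mathfrak p])\to\Gamma(\mathbb C[Y^0_w])$ is onto. As a $G$-module,
$$\mathrm{gr}_dI\cong\bigoplus_{\kappa\in\Lambda,\ |\kappa|=2d}H^0(\tilde S_\kappa,\mathcal L_\nu\boxtimes\mathcal L_\kappa).\tag{9}$$

*Proof.* We have $Y=B/(B\cap H)$. Induction in stages, the Borel–Weil theorem for $H$, and self-duality of $\tau^D$ give
$$\Gamma(M)=\mathrm{Ind}_{B\cap H}^G\mathbb C_{-\nu}\cong I.$$
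The first identification is evaluation at $Z$, and the isomorphism is $\mathbb C[\mathfrak p]$-linear. The constants in $M$ give the copy of $\tau^\nu$. Hence $I_{\le d}$ is the image of $\Gamma(A_{\le d})\to\Gamma(M_{\le d})$.

By the Leray sequence of the first projection, $R^1\Gamma(J_\kappa)$ embeds in $H^1(\mathcal I_{\tilde S_\kappa}\otimes(\mathcal L_\nu\boxtimes\mathcal L_\kappa))$. This group is zero by Lemma 3.1. By (7), both $J\cap A_{\le d}$ and $\mathrm{gr}_dJ$ have $B$-filtrations whose quotients are modules $J_\kappa$. So $R^1\Gamma$ vanishes on them too.

It follows that $I_{\le d}=\Gamma(M_{\le d})$, and that the composite
$$\Gamma(A_{\le d})\to\Gamma(\mathrm{gr}_dA)\to\Gamma(\mathrm{gr}_dM)$$
is onto. Left exactness now gives $\mathrm{gr}_dI=\Gamma(\mathrm{gr}_dM)$, which proves the first two assertions. The same vanishing shows that $\Gamma(\mathrm{gr}_dM)$ has the character of $\bigoplus_{|\kappa|=2d}\Gamma(A_\kappa/J_\kappa)$. By (8), this is (9). ∎

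## 5. The cone $Y^0_w$

Call an interval of positions *balanced* for $w$ if it contains equally many letters $1$ and $2$.

**Lemma 5.1.** If $X\in\mathfrak p$ is strictly upper triangular and $X^2=0$, then $X\in\overline{BX_\sigma}$ for a matching $\sigma$ with $\frac12\operatorname{rank}X$ arcs.

*Proof.* The *level* of a nonzero vector is the last basis index occurring in it. Put $\bar{\bar a}=a$. Vectors of levels $i$ and $l$ are orthogonal if $l<\bar i$, and are not orthogonal if $l=\bar i$. Also $(Xx,x)=0$ for all $x$.

Suppose $X\ne0$. Choose $x$ of least level $i$ with $Xx\ne0$. Then $Xx$ has some level $j<i$, and $j\ne\bar i$. Choose $y$ of level $\bar j$ with $(Xx,y)=1$. The vector $Xy$ is orthogonal to all vectors of level less than $i$, and $(x,Xy)=1$. So $Xy$ has level $\bar i$. Replace $y$ by $y-(x,y)Xy$.

Now $x,Xx,y,Xy$ have the distinct levels $i,j,\bar j,\bar i$, and only opposite levels pair nontrivially. Their span is nondegenerate and $X$-stable, and the orthogonal projection onto it preserves the standard flag. We may therefore repeat the argument in its orthogonal complement.

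It follows that $X$ is $B$-conjugate to a sum, over the arcs $(a,b)$ of a matching, of terms $e_a\wedge e_{\bar b}$ or $e_a\wedge e_b$. Finally, $e_a\wedge e_b$ is the limit of $e_a\wedge(e_b+\varepsilon e_{\bar b})$. For $\varepsilon\ne0$ this element is conjugate to $e_a\wedge e_{\bar b}$ under $B\cap\mathrm{Sp}\langle e_b,e_{\bar b}\rangle$. ∎

**Lemma 5.2.** If $\sigma$ has $j$ arcs, then $\dim BX_\sigma\le2j(n-j)$. Equality holds only if no two arcs cross and no unmatched point lies under an arc.

*Proof.* Decompose $V$ orthogonally into blocks, one of dimension $4$ for each arc and one of dimension $2$ for each unmatched point. This decomposes $\mathrm{Lie}\,B\subset S^2V$ and $\mathfrak p=\bigwedge^2V$, compatibly with the tangent map $y\mapsto[y,X_\sigma]$.

On the tensor product of two different blocks, the tangent map is $\pm(X_\sigma\otimes1-1\otimes X_\sigma)$, and $\mathrm{Lie}\,B$ is spanned there by the basis tensors of positive weight. Write $[\,\cdot\,]$ for the indicator of a condition. The nonzero contributions to the rank are as follows.

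* An arc $(a,b)$ alone contributes $2$. The image is spanned by $e_a\wedge e_{\bar b}$ and $e_a\wedge e_b$.
* An arc $(a,b)$ and an unmatched point $c$ contribute $1+[b<c]+[c<a]$. These terms come from $e_b\otimes e_c$, $e_b\otimes e_{\bar c}$ and $e_{\bar a}\otimes e_c$.
* Two arcs $(a,b)$ and $(c,d)$ with $a<c$ contribute $2+(1+[b<c])+[d<b]$. These terms come from $\langle e_a,e_b\rangle\otimes\langle e_c,e_d\rangle$, $\langle e_a,e_b\rangle\otimes\langle e_{\bar c},e_{\bar d}\rangle$ and $\langle e_{\bar a},e_{\bar b}\rangle\otimes\langle e_c,e_d\rangle$.

The total is $2j+2j(n-2j)+4\binom j2=2j(n-j)$, less one for each crossing and one for each pair of an arc and an unmatched point under it. ∎

**Proposition 5.3.** We have $Y^0_w=\bigcup\overline{BX_\sigma}$, over the $w$-coloured matchings $\sigma$. If every interval balanced for $w$ is balanced for another word $w'\in\{1,2\}^n$, then $Y^0_w\subset Y^0_{w'}$.

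*Proof.* By (6), $X_\sigma\in Y^0_w$ for every $w$-coloured $\sigma$.

Each $X\in Y$ is upper triangular, has the same diagonal as $Z$, and satisfies $(X-z_1)(X-z_2)=0$. So $X$ and its diagonal blocks are diagonalizable, with eigenvalue multiplicities read from $w$. Take top-degree forms of these equations and of the vanishing minors of $X-z_i$. We find that each $X\in Y^0_w$ has the following properties.

1. It is strictly upper triangular, with $X^2=0$ and $\operatorname{rank}X\le2r$.
2. For $1\le a\le b\le n$, the rank of its diagonal block on $[a,b]$ is at most the number of $1$'s, and at most the number of $2$'s, in $w_a\cdots w_b$.

The cone $Y^0_w$ is a principal divisor in the spectrum of the Rees algebra of $M$, which is a domain. So each of its components has dimension $\dim Y=2r(n-r)$. By property 1 and Lemmas 5.1 and 5.2, each component is $\overline{BX_\sigma}$ for a matching $\sigma$ with $r$ arcs, no crossings, and no unmatched point under an arc.

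Let $(a,b)$ be an arc of such a $\sigma$. Both $[a,b]$ and $[a+1,b-1]$ are perfectly matched by $\sigma$. On each of them the block of $X_\sigma$ has rank equal to half the length. By property 2, both intervals are balanced for $w$. Hence $w_a\ne w_b$, which proves the first assertion.

Under the hypothesis on $w'$, both intervals are also balanced for $w'$. So $\sigma$ is $w'$-coloured, and $\overline{BX_\sigma}\subset Y^0_{w'}$. ∎

## 6. Proofs of the remaining results

### Proof of Theorem B

By Theorem A, (9) and Lemma 3.1, it suffices to prove that $uB\in S_\kappa$ if and only if $\xi=u\kappa$ is admissible. The case $\kappa=0$ is trivial.

Up to scalars, $f_\xi^N$ is the only weight vector of $A_{N\kappa}=H^0(G/B,\mathcal L_{N\kappa})$ that does not vanish at $uB$. The ideal $\bigoplus J_\kappa$ is $T$-stable and radical. Hence $uB\in S_\kappa$ if and only if $f_\xi\notin J_\kappa$.

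The weight $-\xi$ does not occur in $A_{\prec\kappa}$, so this is equivalent to $f_\xi|_Y\ne0$. Since $Y$ is irreducible, it is equivalent to $p_K|_Y\ne0$ for each $K=K_c(\xi)$.

Let $|K|=2j$. The weight of $p_K$ does not occur in $\mathbb C[\mathfrak p]_{<j}$. Since $\mathrm{gr}\,M=\mathbb C[Y^0_w]$, it follows that $p_K|_Y\ne0$ if and only if $p_K|_{Y^0_w}\ne0$.

For any matching $\sigma$, the element $X_\sigma^{\wedge j}$ is a linear combination of the $e_{K(\sigma')}$, over the submatchings $\sigma'$ with $j$ arcs. So by Proposition 5.3, the span of $\{X^{\wedge j}:X\in Y^0_w\}$ is the sum of the Demazure modules generated by the $e_{K(\sigma)}$, over the $w$-coloured $\sigma$ with $j$ arcs.

The extremal weight of $e_K$ occurs in such a module exactly when $K\le K(\sigma)$ in the Bruhat order. In type $C$ this is the entrywise order of §1.3. Thus $uB\in S_\kappa$ exactly when $\xi$ is admissible. ∎

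### Proof of Theorem C

*Sufficiency.* Choose $n_1\ge\max(\lambda_1,1)$ and $n_2\ge\max(\mu_1,1)$. Write $\lambda=\iota D_1$ and $\mu=\iota D_2$, and form $\nu$ and $w$. Position $a$ contributes a column of length $m-\nu_a$, to $\lambda$ if $w_a=1$ and to $\mu$ if $w_a=2$. The columns of length at least $i$ occupy the last $N_i=\lambda_i+\mu_i$ positions.

Let $h(x)$ be the number of $1$'s minus the number of $2$'s among the last $x$ letters of $w$. Put $\delta=\lambda-\mu$ and $\delta'=\lambda'-\mu'$. Then $h(N_i)=\delta_i$ for $1\le i\le m+1$. For $i<j$,
$$2\min(\lambda_i-\lambda_j,\mu_i-\mu_j)=N_i-N_j-|\delta_i-\delta_j|.$$
So (4) says that $|\delta'_i-\delta'_j|\le|\delta_i-\delta_j|$. Also $\delta'_i\equiv\delta_i\pmod2$, and $\delta_{m+1}=\delta'_{m+1}=0$. Hence $\delta_i\mapsto\delta'_i$ is well defined, and it extends to a map $\phi:\mathbb Z\to\mathbb Z$ with $\phi(0)=0$ and $|\phi(x+1)-\phi(x)|=1$ for all $x$.

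The function $\phi\circ h$ has steps $\pm1$, so it is the function attached to a word $w'$. Since $\phi(h(N_i))=\delta'_i$, the pair $(\nu,w')$ corresponds to $(\lambda',\mu')$. An interval is balanced exactly when $h$ takes equal values at its two ends. So every interval balanced for $w$ is balanced for $w'$. In particular $w'$ contains both letters.

By Proposition 5.3, $Y^0_w\subset Y^0_{w'}$. The surjection of Proposition 4.3 therefore factors as
$$\Gamma(\mathbb C[\mathfrak p])\to\Gamma(\mathbb C[Y^0_{w'}])\to\Gamma(\mathbb C[Y^0_w]).$$
So the second map is a surjection of graded equivariant $\mathbb C[\mathfrak p]$-modules. Apply the exact functor $\Phi$. By Proposition 4.3 and Theorem A, we obtain the required surjection of fusion products.

*Necessity.* Let $\alpha=\epsilon_i-\epsilon_j$ if $j\le m$, and $\alpha=2\epsilon_i$ if $j=m+1$. Let $y\in\mathfrak g_{-\alpha}$ be nonzero, and put $s=\min(\lambda_i-\lambda_j,\mu_i-\mu_j)$. A surjection sends the highest weight vector to a nonzero multiple of the highest weight vector. So it suffices to prove that, in $L(\lambda)*L(\mu)$,
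$$(yt)^{s+1}v=0\qquad\text{and}\qquad(yt)^sv\ne0.$$

The elements $y(t-z_2)$ and $y(t-z_1)$ each act on only one tensor factor, and both have symbol $yt$. This gives the first relation.

For the second, write $\lambda=\lambda^0+\sum_{l=1}^s\omega_{a_l}$ and $\mu=\mu^0+\sum_{l=1}^s\omega_{b_l}$, with $i\le a_l,b_l<j$ and $\lambda^0,\mu^0$ dominant. The Cartan embeddings respect the filtrations, so they induce a $\mathfrak g[t]$-map
$$L(\lambda)*L(\mu)\to\big(L(\lambda^0)*L(\mu^0)\big)\otimes\bigotimes_{l=1}^s\big(L(\omega_{a_l})*L(\omega_{b_l})\big).$$
Let $v_0,\dots,v_s$ be the highest weight vectors of the factors on the right. In the decomposition by the weights of these factors, the image of $(yt)^sv$ has the component $s!\,v_0\otimes\bigotimes_l(yt)v_l$.

It remains to check that $yv_{\omega_a}\otimes v_{\omega_b}$ is not in the Cartan component of $L(\omega_a)\otimes L(\omega_b)$ when $i\le a,b<j$. The Casimir tensor in $\mathfrak g\otimes\mathfrak g$ acts on that component by the scalar $(\omega_a,\omega_b)$. Its diagonal coefficient on our vector is $(\omega_a-\alpha,\omega_b)$, which is smaller. ∎

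### Proof of Corollary D

For $\mathfrak{sp}_{2m}$, condition (2) implies (4), so Theorem C applies.

For $\mathfrak{sl}_m$, write the four weights as partitions with $m$-th part zero, and regard them as weights of $\mathfrak{sp}_{2m}$. The inequalities (4) with $j=m+1$ then repeat those with $j=m$, or are trivial. So (2) for $\mathfrak{sl}_m$ implies (4).

Let $\mathfrak n^-\subset\mathfrak g$ be spanned by the negative root vectors, so that $F_d=U(\mathfrak n^-[t])_{\le d}\,v$. Every negative root outside the Levi subalgebra $\mathfrak{gl}_m$ lowers the sum of the coordinates of a weight. Hence the weight spaces of $L(\lambda)*L(\mu)$ with coordinate sum $|\lambda|+|\mu|$ form exactly the fusion product for $\mathfrak{sl}_m$. The surjection of Theorem C restricts to a surjection between these subspaces.

In both types, complete reducibility turns the surjection into an embedding $L(\lambda)\otimes L(\mu)\hookrightarrow L(\lambda')\otimes L(\mu')$. ∎
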